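\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\s}{{\sf S}}
\newcommand{\A}{{\sf A}}
\newcommand{\la}{\lambda}
\newcommand{\da}{{\downarrow}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}

\begin{document}

\title[Tensor products with basic spin modules]{Tensor products with basic spin modules of alternating groups in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morotti proved that in characteristic 2 the tensor product of a basic spin module of $\A_n$, $n\geq 5$, with a non-trivial irreducible module is reducible, with a single exception for $n=5$. We give a short proof of this theorem, by applying Schur's lemma to two explicit endomorphisms.
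\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic $p$. For a finite group $G$, the tensor product of two irreducible $FG$-modules of dimension at least 2 is seldom irreducible, and one would like to list the exceptions.

For symmetric groups the list was conjectured by Gow and Kleshchev \cite{gk} and established in \cite{bk1,gj,m1,z}. For alternating groups it was found in \cite{bk0,z} for $p=0$ and in \cite{bk2,m5,m23} for odd $p$. For $p=2$, Morotti \cite{m23} treated all products in which neither factor is a basic spin module, and she later settled the remaining products in \cite{m}. The purpose of this paper is to give a short proof of this last result.

We use the standard labels. Thus $D^\la$ is the irreducible $F\s_n$-module attached to a $p$-regular partition $\la$. Its restriction to $\A_n$ is denoted by $E^\la$ if it is irreducible, and by $E^\la_+\oplus E^\la_-$ otherwise. For $p=2$, the \emph{basic spin} $F\A_n$-modules are the composition factors of the reductions modulo 2 of the complex basic spin representations of the double cover of $\A_n$.

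\begin{theor}[{\cite[Theorem 1.1]{m}}]\label{MT}
Let $p=2$, and let $V$ and $W$ be irreducible $F\A_n$-modules of dimension at least $2$, with $W$ basic spin. Then $V\otimes W$ is irreducible exactly when $n=5$ and $V,W$ are isomorphic to $E^{(3,2)}_+,E^{(3,2)}_-$ in some order. In that case $V\otimes W\cong E^{(4,1)}$.
\end{theor}

As in \cite{m}, combining this with \cite{m23} gives the full list in characteristic 2, which is the only part of the classification \cite[Theorem 1.2]{m} that depends on Theorem \ref{MT}.

\begin{theor}\label{T2}
Let $p=2$, and let $V$ and $W$ be irreducible $F\A_n$-modules of dimension at least $2$. Then $V\otimes W$ is irreducible exactly when, after possibly interchanging $V$ and $W$, either
\begin{enumerate}[{\rm (i)}]
\item $n$ is odd, $V\cong E^\la_\pm$ with $D^\la\da_{\s_{n-1}}$ irreducible, and $W\cong E^{(n-1,1)}$, or
\item $n=5$, $V\cong E^{(3,2)}_+$ and $W\cong E^{(3,2)}_-$.
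\end{enumerate}
\end{theor}

The proof of Theorem \ref{MT} in \cite{m}, which is the only earlier one known to us, restricts the possible labels by means of spin characters and decomposition numbers. It then removes the surviving families one at a time, using modular branching rules and results from \cite{m1,m23}. None of these tools is needed here. Apart from Clifford theory and the spinor module of a Clifford algebra, our proof for $n\geq 6$ uses only Schur's formula for the basic spin character and the fact that $D^\la$ occurs once in the permutation module $M^\la$.

The argument runs as follows. Let $D$ and $B$ be the irreducible $F\s_n$-modules containing $V$ and $W$, and suppose that $V\otimes W$ is irreducible. We show that $\A_n$-endomorphisms of $D\otimes B$ of a certain shape force relations on $D$, and we use two such endomorphisms. The first is the square of the class sum of transpositions. It shows that the Jucys--Murphy element $(1,n)+\dots+(n-1,n)$ is a scalar on $D$, unless $V$ is basic spin. This scalar relation allows us to write down the second endomorphism, which shows that $(1,2)+(1,3)+(2,3)$ is a scalar on $D$. That happens only for the trivial and the basic spin module.

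Several ideas are taken from earlier work. Proving reducibility by finding endomorphisms is the method of \cite{bk1,bk2,m1,m23}, where the modules with $D\da_{\s_{n-1}}$ irreducible also form a separate case. Short sums of permutations are used to detect the trivial and basic spin modules in \cite[\S6]{kmt}. The description of basic spin modules through Clifford algebras and 3-cycles is well known, see \cite{Benson,gk,Schur,Wales}. On $D\otimes B$ the class sum of transpositions has the form of the Dirac operator of \cite{bct}, and squaring it is the usual first step in that theory. We have not seen the second endomorphism elsewhere.

Section \ref{s2} fixes notation and states the results we quote. Section \ref{s3} deals with basic spin modules, and Section \ref{s4} constructs an operator on each irreducible $F\s_n$-module. The two endomorphisms appear in Sections \ref{s5} and \ref{s6}, and Theorems \ref{MT} and \ref{T2} are deduced in Sections \ref{s7} and \ref{s8}.

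\section{Notation and basic results}\label{s2}

From now on $p=2$. In Sections \ref{s2} to \ref{s6} we assume that $n\geq 5$, and we set $m:=\lfloor (n-1)/2\rfloor$. We write $[x,y]:=xy+yx$ for commutators. Let $s_{ij}$ be the transposition $(i,j)$, let $s_k:=s_{k,k+1}$ and $t:=(1,2,3)$, and put
\[T:=s_{12}+s_{13}+s_{23}\in F\s_n.\]
Then
\begin{equation}\label{eT}
Ts_{12}=Ts_{13}=Ts_{23}=1+t+t^2\qquad\text{and}\qquad T(1+t)=0.
\end{equation}
If a relation between elements of $F\s_n$ holds on an $F\s_n$-module, then so do its conjugates, that is, the relations obtained by permuting the indices. This will be used without comment.

For a partition $\la$ of $n$, the permutation module $M^\la$ has as a basis the words $w=(w_1,\ldots,w_n)$ with $\la_r$ entries equal to $r$ for each $r$, and $\s_n$ permutes the places.

\begin{lemma}[{\cite[Theorems 11.5 and 12.1]{James}}]\label{LJames}
Every irreducible $F\s_n$-module is isomorphic to $D^\la$ for some $2$-regular partition $\la$, and $[M^\la:D^\la]=1$.
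\end{lemma}

The next lemma is Clifford theory for a subgroup of index 2, see for example \cite{Benson}.

\begin{lemma}\label{LCl}
Every irreducible $F\A_n$-module $V$ is contained in an irreducible $F\s_n$-module $D$. Whenever $V\subseteq D$ are such modules, either $D=V$, or $D=V\oplus s_{12}V$ and the $F\A_n$-modules $V$ and $s_{12}V$ are not isomorphic.
\end{lemma}

Let $B$ be a reduction modulo 2 of a complex basic spin representation of a double cover of $\s_n$. We regard $B$ as an $F\s_n$-module. The basic spin $F\A_n$-modules are then the composition factors of $B\da_{\A_n}$.

\begin{lemma}[{\cite[VII, p.~203]{Schur}}]\label{LSchur}
On a permutation of odd order with $h$ cycles, fixed points included, the Brauer character of $B$ has the value $\pm2^{\lfloor (h-1)/2\rfloor}$. In particular $\dim B=2^m$, and this character vanishes nowhere.
\end{lemma}

\section{Basic spin modules}\label{s3}

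Let $C$ be the $F$-algebra with generators $u_1,\ldots,u_{n-1}$ and relations
\[u_i^2=1,\qquad u_iu_j+u_ju_i=1\quad(i\neq j).\]
It is the Clifford algebra of a quadratic form on $N:=\langle u_1,\ldots,u_{n-1}\rangle$, whose polar form is $(u,v)\mapsto[u,v]\in F$. The subspace $N_0:=\langle u_1,\ldots,u_{2m}\rangle$ is non-degenerate, as its Gram matrix is its own inverse. Choose a hyperbolic basis $f_1,\ldots,f_m,g_1,\ldots,g_m$ of $N_0$, and let $\Lambda=\Lambda^{\ev}\oplus\Lambda^{\od}$ be the exterior algebra on $f_1,\ldots,f_m$. Letting $f_i$ act by multiplication and $g_i$ by $\partial/\partial f_i$ identifies the Clifford algebra $C_0$ of $N_0$ with $\End_F(\Lambda)$, see \cite[Chapter II]{Ch}.

If $n$ is odd then $C=C_0$. If $n$ is even then $C$ is generated by $C_0$ and the central element $\omega:=u_1+\dots+u_{n-1}$. Since $\omega^2=\binom n2$, this element acts on every simple module as the scalar $\binom n2\in\{0,1\}\subseteq F$. So in both cases $\Lambda$ is the only simple $C$-module, and it has dimension $2^m$.

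\begin{lemma}\label{LT}
The module $B$ is irreducible and $TB=0$. If $T$ acts as a scalar on an irreducible $F\s_n$-module $D$, then either $D\cong B$ or $\A_n$ acts trivially on $D$.
\end{lemma}

\begin{proof}
By Lemma \ref{LSchur} the fixed space of $t$ on $B$ has dimension $(2^m\pm2^m)/3$. This is an integer, so it is $0$. Hence $1+t+t^2$ annihilates $B$, and so does $T$ by \eqref{eT}.

Let $M$ be any $F\s_n$-module with $TM=0$. Then $t+t^{-1}=1$ on $M$, so $u_i\mapsto s_{in}$ makes $M$ a $C$-module. As the $s_{in}$ generate $\s_n$, this structure determines the action of $\s_n$ and has the same submodules. Comparing dimensions, we see that $B\cong\Lambda$ is irreducible, and that it is the only irreducible module annihilated by $T$.

Finally, if $T$ is a non-zero scalar on $D$, then $t=1$ on $D$ by \eqref{eT}, so $\A_n$ acts trivially.
\end{proof}

We identify $B$ with $\Lambda$ and put $u_n:=0$. As $T$ and its conjugates annihilate $B$, we have
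\begin{equation}\label{eB}
s_{ij}=u_i+u_j\quad\text{on }B\qquad(1\leq i<j\leq n).
\end{equation}

If $n\equiv2\pmod 4$, then $u_i=u_i\omega$ on $B$, so $F\A_n$ and $F\s_n$ have the same image in $\End_F(B)$. In this case $B$ is the only basic spin $F\A_n$-module. If $n\not\equiv2\pmod 4$, then each $u_i$ acts on $B$ as an element of $N_0$, so every transposition interchanges $\Lambda^{\ev}$ and $\Lambda^{\od}$. By Lemma \ref{LCl} these are then the two basic spin $F\A_n$-modules. In either case we view basic spin $F\A_n$-modules as subspaces of $B$.

\begin{lemma}\label{Lbb}
If $n\geq6$ and $V$ and $W$ are basic spin $F\A_n$-modules, then $V\otimes W$ is reducible.
\end{lemma}

\begin{proof}
We have $TB^*=0$, so $B^*\cong B$ and $V^*$ is also basic spin. If $V^*\cong W$, then $V\otimes W\cong\Hom_F(V^*,W)$ has a trivial submodule, which is proper.

Otherwise $n\not\equiv2\pmod4$, so $m\geq3$, and we may write $B=V^*\oplus W$. The restrictions to $V^*$ of the transpositions span a non-zero $F\A_n$-submodule of $\Hom_F(V^*,W)$. By \eqref{eB} its dimension is at most $n-1\leq 2m+1<4^{m-1}=\dim(V\otimes W)$.
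\end{proof}

\begin{lemma}\label{Lquad}
Let $n\geq6$ and let $W$ be a basic spin $F\A_n$-module. If $\beta_{ij}\in F$ and $x:=\sum_{i<j<n}\beta_{ij}u_iu_j$ acts on $W$ as a scalar, then
\[\beta_{13}+\beta_{14}+\beta_{23}+\beta_{24}=0.\]
\end{lemma}

\begin{proof}
Put $u:=u_1+u_2$ and $v:=u_3+u_4$. Then $[u_i,u]$ is $1$ for $i\in\{1,2\}$ and $0$ otherwise, and similarly for $v$ and $\{3,4\}$. From $[u_iu_j,u]=[u_j,u]u_i+[u_i,u]u_j$ we get
\[[[x,u],v]=\beta_{13}+\beta_{14}+\beta_{23}+\beta_{24}.\]
So we have to show that $[[x,u],v]=0$ on $B$. This is clear if $W=B$.

Otherwise $n\not\equiv2\pmod4$ and $m\geq3$. Interchanging $f_1$ and $g_1$ interchanges the roles of $\Lambda^{\ev}$ and $\Lambda^{\od}$, so we may assume that $W=\Lambda^{\ev}$. Since each $u_i$ acts as an element of $N_0$, on $B$ we can write
\[x=\alpha+\sum_{i<j}(\alpha_{ij}f_if_j+\delta_{ij}g_ig_j)+\sum_{i,j}\gamma_{ij}f_ig_j\]
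with coefficients in $F$. Applying $x$ to $1\in W$ shows that all $\alpha_{ij}$ vanish and that $x=\alpha$ on $W$. Applying it to $f_jf_k\in W$, for $j<k$, then gives
\[\delta_{jk}+(\gamma_{jj}+\gamma_{kk})f_jf_k+\sum_{i\neq j,k}(\gamma_{ij}f_if_k+\gamma_{ik}f_if_j)=0.\]
Hence all $\delta_{jk}$ vanish and, as $m\geq3$, the matrix $(\gamma_{ij})$ is a scalar $\gamma$. So $x=\alpha+\gamma z$, where $z:=\sum_if_ig_i$ is the projection onto $\Lambda^{\od}$. Since $u$ interchanges $\Lambda^{\ev}$ and $\Lambda^{\od}$, we have $[z,u]=u$. Therefore $[[x,u],v]=\gamma[u,v]=0$ on $B$.
\end{proof}

\section{Permutation modules}\label{s4}

The next lemma says that the derivation $s_k\mapsto 1+s_k$ of $F\s_n$ is inner on every irreducible module. (Related derivations of nil-Hecke algebras occur in \cite{kq}.) The operator in the proof is modelled on the classical $r$-matrix of $\mathfrak{gl}_r$, and the last step is the familiar argument of Clifford theory for an ideal in a Lie algebra.

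\begin{lemma}\label{La}
For every irreducible $F\s_n$-module $D$ there exists $a\in\End_F(D)$ such that
\begin{equation}\label{ea}
s_kas_k=a+1+s_k\qquad(1\leq k<n).
\end{equation}
\end{lemma}

\begin{proof}
Let $D\cong D^\la$. We first define $a$ on $M^\la$, by
\[aw:=\sum_{i<j,\ w_i>w_j}(1+s_{ij})w\]
for each word $w$. Then $s_kas_kw$ is the sum of the terms $(1+s_{ij})w$ over all $(i,j)$ with $s_k(i)<s_k(j)$ and $w_i>w_j$. The conditions $i<j$ and $s_k(i)<s_k(j)$ are equivalent unless $\{i,j\}=\{k,k+1\}$. So $(s_kas_k+a)w$ equals $(1+s_k)w$ if $w_k\neq w_{k+1}$, and equals $0=(1+s_k)w$ if $w_k=w_{k+1}$. Thus \eqref{ea} holds on $M^\la$. Equivalently, $s_ka=as_k+1+s_k$.

Now view $M^\la$ as a module for the algebra generated by $\s_n$ and $a$. By Lemma \ref{LJames} it has a composition factor $L$ which, as an $F\s_n$-module, satisfies $[L:D]=1$. Let $L_0:=0$, let $L_1$ be an irreducible $F\s_n$-submodule of $L$, and put $L_{r+1}:=L_r+aL_r$ for $r\geq1$. The relation $s_ka=as_k+1+s_k$ shows inductively that each $L_r$ is an $F\s_n$-submodule, and that $a$ induces a surjective $F\s_n$-homomorphism
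\[L_r/L_{r-1}\to L_{r+1}/L_r.\]
The union of the $L_r$ is stable under $\s_n$ and $a$, so it is $L$. Hence all $F\s_n$-composition factors of $L$ are isomorphic to $L_1$. As $[L:D]=1$, this forces $L\cong D$, and the action of $a$ on $L$ is the required operator.
\end{proof}

\section{Reduction results}\label{s5}

In this section and the next, $n\geq6$, $W\subseteq B$ is a basic spin $F\A_n$-module, $V$ is an irreducible $F\A_n$-module, and $D\supseteq V$ is an irreducible $F\s_n$-module. The group $\s_n$ acts diagonally on $D\otimes B$.

A family of elements $b_{ij}=b_{ji}\in F\s_n$, for distinct $i,j\in\{1,\ldots,n\}$, is called \emph{equivariant} if $gb_{ij}g^{-1}=b_{g(i)g(j)}$ for all $g\in\s_n$. The assumption that $V\otimes W$ is irreducible enters only through the following lemma.

\begin{lemma}\label{Lkey}
Assume that $V\otimes W$ is irreducible. Let $(b_{ij})$ be an equivariant family and let $\varphi\in\End_F(D)$. If the operator
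\[\Omega:=\varphi\otimes1+\sum_{i<j<n}b_{ij}\otimes u_iu_j\]
on $D\otimes B$ commutes with $\A_n$, then $b_{12}+b_{13}+b_{23}$ acts on $D$ as a scalar.
\end{lemma}

\begin{proof}
Since $u_iu_j$ acts on $B$ as an element of $\A_n$, the operator $\Omega$ preserves $D\otimes W$. We claim that it acts on $V\otimes W$ as a scalar. If $D=V$ this is Schur's lemma.

If $D=V\oplus V'$ with $V':=s_{12}V$, then it is enough to show that $V\otimes W\not\cong V'\otimes W$: as the dimensions agree, there is then no non-zero homomorphism $V\otimes W\to V'\otimes W$, and Schur's lemma applies again. Suppose that $V\otimes W\cong V'\otimes W$. Conjugating by $s_{12}$ gives $V'\otimes s_{12}W\cong V\otimes s_{12}W$. As $B$ is $W$ or $W\oplus s_{12}W$, it follows that $V\otimes B\cong V'\otimes B$ as $F\A_n$-modules. By Lemma \ref{LSchur}, $V$ and $V'$ then have the same Brauer character, contradicting Lemma \ref{LCl}. This proves the claim.

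Let $v\in V$ and $\xi\in D^*$. Applying $\xi\otimes1$ to $\Omega(v\otimes w)$ for $w\in W$, we see that $\sum_{i<j<n}\xi(b_{ij}v)u_iu_j$ acts on $W$ as a scalar. So by Lemma \ref{Lquad} the element
\[\rho:=b_{13}+b_{14}+b_{23}+b_{24}\]
satisfies $\xi(\rho v)=0$. Thus $\rho V=0$. As $\rho$ commutes with $s_{12}$, also $\rho D=0$, that is,
\[b_{12}+b_{13}+b_{23}=b_{12}+b_{14}+b_{24}\quad\text{on }D.\]
It follows that the action of $b_{ij}+b_{ik}+b_{jk}$ on $D$ does not depend on the set $\{i,j,k\}$. So it commutes with $\s_n$ and is a scalar.
\end{proof}

For $1\leq i\leq n$ let $X_i:=\sum_{j\neq i}s_{ij}$, and put $Y_{ij}:=X_i+X_j$. For $i\neq j$ the element $X_i+s_{ij}$ is a sum of permutations fixing $j$, so it commutes with $X_j$. Hence
\begin{equation}\label{eX}
[X_i,X_j]=[s_{ij},X_j]=s_{ij}Y_{ij}.
\end{equation}

\begin{theor}\label{TX}
Assume that $V\otimes W$ is irreducible and that $V$ is neither trivial nor basic spin. Then $X_1,\ldots,X_n$ all act on $D$ as the same scalar.
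\end{theor}

\begin{proof}
By \eqref{eB}, the class sum of transpositions acts on $D\otimes B$ as
\[K:=\sum_{i<j}s_{ij}\otimes(u_i+u_j)=\sum_{i<n}X_i\otimes u_i.\]
Its square commutes with $\s_n$, and by the relations of $C$ it has the form
\[K^2=\varphi\otimes1+\sum_{i<j<n}[X_i,X_j]\otimes u_iu_j\]
for some $\varphi\in\End_F(D)$. All further equations are equations of operators on $D$. By Lemma \ref{Lkey} with $b_{ij}=[X_i,X_j]$, and by \eqref{eX}, there is $y\in F$ with
\begin{equation}\label{eY}
[Y_{12},Y_{13}]=s_{12}Y_{12}+s_{13}Y_{13}+s_{23}Y_{23}=y.
\end{equation}
Multiplying by $T$ on the left and using \eqref{eT}, we get
\[yT=(1+t+t^2)(Y_{12}+Y_{13}+Y_{23})=0.\]
Since $TD\neq0$ by Lemma \ref{LT}, we have $y=0$. So the $Y_{1j}$ commute with each other, and therefore so do all the $Y_{ij}$.

Next take the commutator of the second equation in \eqref{eY} with $Y_{34}$. We have $[s_{12},Y_{34}]=0$, while $[s_{i3},Y_{34}]=s_{i3}(Y_{34}+Y_{i4})=s_{i3}Y_{i3}$ for $i=1,2$. Hence
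\[s_{13}Y_{13}^2=s_{23}Y_{23}^2.\]
So $s_{ij}Y_{ij}^2$ does not depend on $\{i,j\}$, and it is therefore a scalar $\kappa$. Then the operators $\kappa s_{ij}=Y_{ij}^2$ commute with each other. As $\A_n$ acts non-trivially on $D$, the transpositions do not all commute on $D$, and so $\kappa=0$.

Thus the $Y_{ij}$ are commuting nilpotent operators. Their common kernel is non-zero and stable under $\s_n$, so it is $D$. This means that $X_1=\dots=X_n$ on $D$. This operator commutes with $\s_n$, so it is a scalar.
\end{proof}

\section{Scalar case}\label{s6}

We now treat the modules left over by Theorem \ref{TX}.

\begin{theor}\label{TS}
Assume that $X_1,\ldots,X_n$ all act on $D$ as the same scalar $c$, and that $V$ is neither trivial nor basic spin. Then $V\otimes W$ is reducible.
\end{theor}

\begin{proof}
Put $b_{ij}:=s_{ij}+c$. This is an equivariant family. Each transposition occurs twice in $X_1+\dots+X_n$, so $nc=0$. Hence, on $D$,
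\begin{equation}\label{erow}
\sum_{j\neq i}b_{ij}=c+(n-1)c=0\qquad(1\leq i\leq n).
\end{equation}
Consider the operator $\Theta:=\sum_{i<j<n}b_{ij}\otimes u_iu_j$ on $D\otimes B$. We claim that
\begin{equation}\label{eTheta}
s_k\Theta s_k=\Theta+b_{k,k+1}\otimes1\qquad(1\leq k<n).
\end{equation}

Recall that $u_i=s_{in}$ on $B$. If $k\leq n-2$, then conjugation by $s_k$ permutes the terms of $\Theta$, except that $b_{k,k+1}\otimes u_ku_{k+1}$ becomes $b_{k,k+1}\otimes u_{k+1}u_k=b_{k,k+1}\otimes(u_ku_{k+1}+1)$. This gives \eqref{eTheta}.

Let $k=n-1$ and write $u:=u_{n-1}$. By \eqref{eB}, conjugation by $s_{n-1}$ fixes $u$ and sends $u_i$ to $u_i+u$ for $i\leq n-2$. For $i<j\leq n-2$ and for $i\leq n-2$ respectively, we have
\[(u_i+u)(u_j+u)=u_iu_j+u_iu+u_ju\qquad\text{and}\qquad(u_i+u)u=u_iu+1.\]
Therefore
\[s_{n-1}\Theta s_{n-1}=\sum_{i<j\leq n-2}b_{ij}\otimes u_iu_j+\sum_{i\leq n-2}\Bigl(\sum_{j\neq i,n-1}b_{ij}\Bigr)\otimes u_iu+\sum_{i\leq n-2}b_{in}\otimes1.\]
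By \eqref{erow}, the inner sum is $b_{i,n-1}$ and $\sum_{i\leq n-2}b_{in}=b_{n-1,n}$. So \eqref{eTheta} holds in this case too.

Let $a$ be as in Lemma \ref{La} and put $\Omega:=a\otimes1+\Theta$. Adding \eqref{ea} and \eqref{eTheta} gives
\[s_k\Omega s_k=\Omega+(1+c)\qquad(1\leq k<n).\]
So $\Omega$ commutes with every product $s_ks_l$, and hence with $\A_n$. If $V\otimes W$ were irreducible, then by Lemma \ref{Lkey} the element $b_{12}+b_{13}+b_{23}=T+c$ would act on $D$ as a scalar. This contradicts Lemma \ref{LT}.
\end{proof}

\section{Proof of Theorem \ref{MT}}\label{s7}

For $n\leq4$ every irreducible $F\A_n$-module has dimension 1, so $n\geq5$.

Let $n\geq6$. If $V$ is basic spin, then $V\otimes W$ is reducible by Lemma \ref{Lbb}. If not, then $V\otimes W$ is reducible by Theorems \ref{TX} and \ref{TS}.

Let $n=5$. The non-trivial irreducible modules of $\A_5\cong\mathrm{SL}_2(4)$ are the natural module, its Frobenius twist, and their tensor product. The first two have dimension 2 and are the basic spin modules $E^{(3,2)}_\pm$. The third has dimension 4 and is $E^{(4,1)}$. So $E^{(3,2)}_+\otimes E^{(3,2)}_-\cong E^{(4,1)}$. Conversely, if $V\otimes W$ is irreducible then $\dim V=2$, by comparing dimensions. Moreover $V\not\cong W$, because the symmetric tensors form a proper non-zero submodule of $W\otimes W$. This completes the proof.\qed

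\section{Proof of Theorem \ref{T2}}\label{s8}

For $p=2$, it is proved in \cite[Theorem 1.1]{m23} that the products in (i) are irreducible, and that any other irreducible product of two modules of dimension at least 2 has a basic spin factor. The products with a basic spin factor are covered by Theorem \ref{MT}.\qed

\end{document}
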